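# Tree routing on rings from the inequality 1 − st ≥ |s − t|

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that the symmetric virtual private network (VPN) problem on a ring has an optimal tree solution. By concavity, it suffices to treat instances in which all terminals are equally good hubs. For those instances, one explicit formula gives demands that certify optimality. The proof covers real traffic bounds and multipath routing without change. The pyramidal routing theorem of Grandoni, Kaibel, Oriolo and Skutella follows in a few lines. We also prove that theorem directly, without their parity cases.

## 1. The theorem and previous work

Let $G=(V,E)$ be a connected graph, possibly with parallel edges. It has edge costs $c\ge0$ and shortest-path distances $d$. Let $W\subseteq V$ be a nonempty set of *terminals* with traffic bounds $b\in\mathbb R_{\ge0}^W$.

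**The VPN problem.** A *demand* assigns a number $D_{ij}=D_{ji}\ge0$ to each pair of distinct terminals. It is *valid for $b$* if $\sum_{j\ne i}D_{ij}\le b_i$ for all $i$.

A *single-path routing* fixes an $i$–$j$ path for each pair. More generally, a *multipath routing* fixes a probability distribution on $i$–$j$ paths for each pair. Write $x_{ij}(e)$ for the probability that the $i$–$j$ path uses $e$. Given the routing, the least sufficient capacity on $e$ and the resulting total cost are

$$
u_b(e)=\max_{D\text{ valid for }b}\ \sum_{\{i,j\}}x_{ij}(e)D_{ij},
\qquad
F(b)=\sum_{e\in E}c(e)\,u_b(e).
$$

The problem is to choose a routing and sufficient capacities of least cost. In a *tree solution*, the edges of positive capacity form a tree.

**The pyramidal routing problem.** Let $k=|W|$ and fix a root $r\in W$. Choose a simple $r$–$j$ path $P_j$ for each $j\in W$, with $P_r$ trivial. If $n(e)$ of these paths use $e$, put $y(e)=\min\{n(e),k-n(e)\}$. The problem is to minimize $\sum_e c(e)y(e)$. In a *tree solution*, the paths form a tree.

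Define the cost of a *hub* $v$, and the least such cost over terminals, by

$$
h_b(v)=\sum_{j\in W}b_j\,d(v,j),
\qquad
H(b)=\min_{v\in W}h_b(v).
$$

**Theorem.** *Let $G$ be a ring, that is, a cycle.*

*(a) The VPN problem has an optimal tree solution, of cost $H(b)$. This remains true if multipath routings are allowed.*

*(b) For every root, the pyramidal routing problem has an optimal tree solution, of cost $H(\mathbf 1)$.*

### Known proofs

The hub construction is due to Fingerhut, Suri and Turner [1] and to Gupta et al. [5].

- Hurkens, Keijsper and Stougie [6] first proved (a), including the multipath statement, by an involved construction of dual linear programming solutions.
- Grandoni, Kaibel, Oriolo and Skutella [4] introduced pyramidal routing. They proved (b) and deduced the single-path case of (a) for integer $b$ (their Theorem 2 and Corollary 2). Theirs is the simplest proof for rings that I know.
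- Fiorini, Oriolo, Sanità and Theis [2] extended the pyramidal approach to outerplanar graphs.
- Goyal, Olver and Shepherd [3] proved the single-path statement for all graphs, by combining the reduction of [4] with an inequality for $T$-joins. They also showed that the multipath statement is false for general graphs.

### What is new

The theorem is known, and the contribution is its proof. The new ingredients are the demand formula (2) and a perturbation of the traffic bounds that reduces every ring instance to one where the formula applies. Section 4 adds a direct proof of (b) that halves length instead of the number of terminals. No cited result is used in any proof.

## 2. The tree

Choose $v\in W$ with $h_b(v)=H(b)$, and let $T$ be a shortest-path tree rooted at $v$. For $e\in T$, let $S_e$ be the set of terminals that $e$ separates from $v$ in $T$.

Route every pair inside $T$. A pair that uses $e$ has an end in $S_e$, so capacity $\sum_{j\in S_e}b_j$ suffices on $e$. This is a tree solution of cost

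$$
\sum_{e\in T}c(e)\sum_{j\in S_e}b_j=\sum_{j\in W}b_j\,d(v,j)=H(b).
\tag{1}
$$

For (a), it remains to prove that $F(b)\ge H(b)$ for every multipath routing on a ring.

## 3. The lower bound

**Lemma.** *Let $G$ be any connected graph. If $W=V$ and $h_b$ is constant on $V$, then every multipath routing satisfies $F(b)\ge H(b)$.*

*Proof.* The case $b=0$ is trivial, so scale $b$ to have $\sum_j b_j=1$. For an edge $e=pq$, put

$$
s_i=\frac{d(p,i)-d(q,i)}{c(e)}\qquad(i\in W),
$$

with $s_i=0$ if $c(e)=0$. The triangle inequality gives $|s_i|\le1$, and $h_b(p)=h_b(q)$ gives $\sum_j b_js_j=0$. Define

$$
D^e_{ij}=b_ib_j\,(1-s_is_j).
\tag{2}
$$

These numbers are nonnegative, and their sum over all $j$, including $j=i$, is $b_i$. Omitting the diagonal therefore leaves a valid demand.

For $s,t\in[-1,1]$ we have $1-st\ge|s-t|$, because $(1-s)(1+t)\ge0$ and $(1+s)(1-t)\ge0$. Writing $g_{ij}(v)=d(v,i)-d(v,j)$, we obtain

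$$
c(e)\,D^e_{ij}\ \ge\ b_ib_j\,|g_{ij}(p)-g_{ij}(q)|.
$$

Along any $i$–$j$ path $P$, the function $g_{ij}$ goes from $-d(i,j)$ to $d(i,j)$. Hence $\sum_{e\in P}c(e)D^e_{ij}\ge2b_ib_j\,d(i,j)$. Testing each edge $e$ with its own demand $D^e$ gives

$$
F(b)\ \ge\ \sum_{\{i,j\}}\sum_{e}x_{ij}(e)\,c(e)\,D^e_{ij}
\ \ge\ 2\sum_{\{i,j\}}b_ib_j\,d(i,j)
\ =\ \sum_i b_i\,h_b(i)\ =\ H(b).\qquad\blacksquare
$$

**Proof of (a).** For a fixed routing, $F$ is concave in $b$. Indeed, if $D$ is valid for $b$ and $D'$ is valid for $b'$, then $\lambda D+(1-\lambda)D'$ is valid for $\lambda b+(1-\lambda)b'$ whenever $0\le\lambda\le1$.

Suppose that some terminal set, routing and bounds on the ring give $F(b)<H(b)$. Choose such a counterexample with $|W|$ minimum. Subject to that, choose it so that the set

$$
M=\{v\in W:\ h_b(v)=H(b)\}
$$

is as large as possible. Since $H(b)>0$, we have $|W|\ge2$.

*No counterexample on $W$ has a zero bound.* If $b_i=0$, then making $i$ a non-terminal leaves $F$ unchanged and cannot decrease $H$. This would give a counterexample with fewer terminals.

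*We have $M\ne W$.* A path between terminals uses both edges at a non-terminal, or neither. So we may suppress each non-terminal, merging its two edges and adding their costs. This changes neither $F$ nor the distances between terminals. If $M=W$, the Lemma now gives $F(b)\ge H(b)$, a contradiction.

Consider the following conditions on $z\in\mathbb R^W$, where $h_z$ is defined by the same linear formula as $h_b$:

$$
\sum_i z_i=0,\qquad h_z\text{ is constant on }M.
$$

These are $|M|<|W|$ homogeneous linear equations, so they have a solution $z\ne0$.

Move from $b$ in each of the directions $z$ and $-z$. Stop as soon as a bound becomes zero or a terminal outside $M$ ties in hub cost with those in $M$. Both moves stop, because $z$ has entries of both signs.

On the segment between the two stopping points, all members of $M$ remain optimal hubs. Thus $H$ is affine on the segment, and $F-H$ is concave. Since $F-H$ is negative at $b$, it is negative at one of the endpoints. That endpoint is a counterexample with a zero bound or with a larger set $M$. Both are impossible. $\blacksquare$

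## 4. Pyramidal routing

Take $b=\mathbf 1$. If the paths $P_j$ are chosen inside the tree $T$ of Section 2, then for each $e\in T$ the number $n(e)$ is $|S_e|$ or $k-|S_e|$. So $y(e)\le|S_e|$, and by (1) the cost is at most $H(\mathbf 1)$.

For (b), it remains to show that arbitrary paths $P_j$ satisfy

$$
\sum_e c(e)\,y(e)\ \ge\ H(\mathbf 1).
\tag{3}
$$

**Proof of (3) from (a).** The symmetric difference $P_i\triangle P_j$ is one of the two $i$–$j$ arcs of the ring. Route the pair $\{i,j\}$ on it. A pair that uses $e$ then has one end among the $n(e)$ terminals whose paths contain $e$, and one end among the other $k-n(e)$. Hence $u_{\mathbf 1}(e)\le y(e)$, and (a) gives (3). $\blacksquare$

This completes the proof of the Theorem. A reader who wants only (b) can skip Section 3 and use the following argument instead.

**Direct proof of (3).** Assume $k\ge2$ and $L=\sum_e c(e)>0$, since otherwise $H(\mathbf 1)=0$. View the ring as a circle of circumference $L$. Write $|X|$ for the length of a union of arcs $X$, and ignore endpoints of arcs. If $A$ is the union of the edges with $n(e)>k/2$, then

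$$
\sum_e c(e)\,y(e)=\sum_{j\in W}|P_j\triangle A|.
\tag{4}
$$

Grow an arc $Q$ from $r$ until it covers the circle. The length $|Q\triangle A|$ changes continuously from $|A|$ to $L-|A|$. Stop when it equals $L/2$. Let $t$ be the moving end of $Q$, and let $v$ be the point opposite $t$.

Let $R_j$ be a shortest arc from $j$ to $t$. Then $P_j\triangle R_j$ is $Q$ or its complement, so in either case $|P_j\triangle R_j\triangle A|=L/2$. Therefore

$$
|P_j\triangle A|\ \ge\ L/2-d(j,t)\ =\ d(j,v).
$$

By (4), the cost is at least $\sum_j d(j,v)$. Between consecutive terminals, each $d(j,\cdot)$ is a minimum of two affine functions and so is concave. The sum is therefore at least its value at some terminal, which is at least $H(\mathbf 1)$. $\blacksquare$

## 5. Comparison and credit

**Comparison.** The proof of the ring VPN theorem in [4] has four stages:

1. Split the terminals into unit terminals and check that optimal tree solutions transfer back, using a result of [5].
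2. Introduce pyramidal routing and match its tree solutions with those of the VPN problem.
3. Prove an averaging lemma, using demands that depend on the routing.
4. Solve pyramidal routing on the ring, using two local claims, a change of root, and separate cases for even and odd $k$.

Our Lemma is about as long as stage 3 alone, and its demands do not depend on the routing. One perturbation argument replaces the other three stages. For (b) alone, the direct proof in Section 4 removes the local claims, the change of root and the parity cases. Compared with [3], we need neither the reduction to pyramidal routing nor the $T$-join inequality.

The proof also gives the multipath theorem of [6]. The arXiv version of [4] sketches a derivation of the multipath statement from the single-path statement for any class of graphs closed under subdivision. That implication cannot hold in general, since by [3] it fails for the class of all graphs.

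**Where the ring is used.** Section 3 uses the ring only to suppress non-terminals. The Lemma and (1) hold in every connected graph. For example, they show that a tree is optimal among multipath routings in any connected vertex-transitive graph with unit costs and a unit terminal at every vertex.

**Borrowed ideas.** Choosing one routing-independent demand per edge amounts to giving a dual solution, as in [6]. As I recall it, the argument of [6] also reduces to tied instances, by varying the edge costs until spanning trees tie. Here we vary the traffic bounds until hubs tie, which is the condition that makes (2) valid.

The plain product demand $b_ib_j$ gives the classical lower bound $H(b)/2$ when $\sum_j b_j=1$; compare the factor-two results of [1, 5]. The factor $1-s_is_j$ recovers the missing half.

Routing on $P_i\triangle P_j$ and the identity (4) come from [3]. The halving step in Section 4 is the analogue, for length, of the step in [4] that finds an edge used by half of the terminals.
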